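\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Dt}{\partial_{\mathfrak{t}}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We give a short proof of the Kleiner--Lott estimates for the curvature, the
volume and the singular times of a singular Ricci flow. All three follow by
integration by parts from the inequality $\Delta\log R+R\ge cR$, which holds
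wherever the curvature is large.
\end{abstract}

\title[Estimates for singular Ricci flows]{A short proof of the curvature and
volume estimates for singular Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Kleiner and Lott \cite{KL17} introduced singular Ricci flows in order to
continue a three-dimensional Ricci flow past its singularities, and Bamler and
Kleiner \cite{BK22} proved that such a flow is determined by its initial
metric. In \cite{KL20}, Kleiner and Lott bounded the scalar curvature of a
singular Ricci flow in $L^p$ for every $p<1$, and obtained related estimates on
the volume and the singular times.

Our aim is to derive these estimates from one pointwise inequality.

Throughout, $\M$ is a singular Ricci flow (Definition \ref{srf}), $\M_t$ is its
time-$t$ slice, $\V(t)=\vol(\M_t)$, and $d\mu=\dvol_{g(t)}\,dt$ is the spacetime
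measure. The main result is the following.

\begin{theorem}\label{t1}
For every $p\in(0,1)$ and $T<\infty$ there is a constant $C=C(p,T)<\infty$ such
that
\begin{equation}\label{main}
\sup_{t\in[0,T]}\int_{\M_t}|R|^p\,\dvol
+\int_{\M_{\le T}}|R|^{1+p}\,d\mu\ \le\ C\,\V(0).
\end{equation}
\end{theorem}

The bound on the first term is \cite[Theorem 1.1]{KL20}, in the quantitative
form of \cite[Proposition 4.2]{KL20}. As there, the notation suppresses the
dependence of $C$ on the canonical neighborhood scale. Here this dependence is
only through the number $R_0$ of Corollary \ref{cor}. The bound on the second
term comes out of the same computation, and it makes the next two theorems
quick consequences.

\begin{theorem}\label{t2}
The upper right derivative of $\V$ is locally bounded above, and $\V$ is
locally $\alpha$-H\"older for every $\alpha\in(0,1)$.
\end{theorem}

This contains \cite[Theorem 1.2]{KL20}, which gives some exponent
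$\alpha\in(0,1)$.

\begin{theorem}\label{t3}
For every $T<\infty$, the upper Minkowski dimension of
$\{t\in[0,T]:\M_t\text{ is noncompact}\}$ is at most $\frac12$.
\end{theorem}

This is \cite[Theorem 1.4]{KL20}. The remaining result of that paper,
\cite[Theorem 1.3]{KL20}, concerns the formulation of the definition of a
singular Ricci flow. It is independent of the estimates and is not treated here.

The proof in \cite{KL20} follows the volume form backward along worldlines. It
rests on the stability of necks and the finiteness of bad worldlines
\cite[Theorems 6.1 and 7.1]{KL17}, and it has separate arguments for necks,
caps, nearly round components and other closed components. We use neither of
those theorems, and we do not divide the high-curvature region into cases. The
finiteness of the volume and its evolution formula, which are deduced in
\cite{KL17} from the theorem on bad worldlines, are proved directly in Section
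\ref{sec4}. The classification of three-dimensional $\kappa$-solutions is not
needed either.

The endpoint $p=1$ of the time-slice bound is now known. It is due to Fang and
Li \cite{FL25} up to the first singular time, and to Li \cite{Li26} for singular
Ricci flows. Li also shows that the singular times have zero
$\frac12$-dimensional Hausdorff measure. These proofs use heat kernel estimates,
a {\L}ojasiewicz inequality and neck decompositions. We neither use nor recover
the endpoint results.

Two ideas below come from earlier work. Differentiating a subcritical power
integral of the curvature is the method used by Head \cite{Hea13} for two-convex
mean curvature flow. The expression $\Delta\log R+R$ is Hamilton's Harnack
quantity for surfaces \cite{Ham88}, and our lower bound for it in dimension three
uses the inequality $\partial_t\log R\ge|\nabla\log R|^2$, which Lai
\cite[Corollary 4.6]{Lai22} derived from Hamilton's trace Harnack inequality.

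Section \ref{sec2} lists the background facts that we use. Section \ref{sec3}
contains the pointwise inequality. Theorems \ref{t1} and \ref{t2} are proved in
Section \ref{sec4}, and Theorem \ref{t3} in Section \ref{sec5}.

\section{Notation and background}\label{sec2}

Our conventions are those of \cite{KL17}; in particular, manifolds are
orientable. A \emph{Ricci flow spacetime} is a manifold $\M$ with a submersion
$\tf:\M\to[0,\infty)$ such that $\partial\M=\tf^{-1}(0)$, a vector field $\Dt$
with $\Dt\tf=1$, and a metric $g$ on $\ker(d\tf)$ with
$\mathcal L_{\Dt}g=-2\ric$. We put $\M_t=\tf^{-1}(t)$,
$\M_{[s,t]}=\tf^{-1}([s,t])$ and $\M_{\le t}=\M_{[0,t]}$. A \emph{worldline} is a
maximal integral curve of $\Dt$. Curvature, balls and the operators $\nabla$,
$\Delta$ and $\dv$ refer to the time slices.

\begin{definition}[{\cite{KL17}}]\label{srf}
A \emph{singular Ricci flow} is a four-dimensional Ricci flow spacetime with
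compact normalized initial slice, such that $R$ is proper and bounded below on
each $\M_{\le T}$, and which satisfies Hamilton--Ivey pinching,
$\kappa$-noncollapsing below scale $\epsilon$ and the $r$-canonical neighborhood
assumption. Here $\epsilon>0$ is a fixed small parameter, and $\kappa$ and $r$
are positive decreasing functions of time.
\end{definition}

Fix $T<\infty$. We use only the following properties of $\M_{\le T}$.

\begin{enumerate}
\item[(P1)] $R$ is proper, $|R|\le6$ on $\M_0$, and $R\ge-6$ everywhere. The last
bound is the minimum principle \cite[Lemma 5.2]{KL17}.

\item[(P2)] (Pinching, \cite[(A.14)]{KL17}.) For each $\delta>0$ there is a
constant $C_\delta$, depending only on $\delta$, such that all sectional
curvatures are at least $-\max(\delta R,C_\delta)$. In particular
$|\Rm|\le C_*\max(R,1)$, with $C_*$ universal.

\item[(P3)] (Derivative bounds, \cite[(A.8)]{KL17}.) Where $R>r(T)^{-2}$ we have
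$|\nabla R|\le\eta R^{3/2}$ and $|\Dt R|\le\eta R^2$, with $\eta$ universal.

\item[(P4)] (Canonical neighborhoods, \cite[Appendix A.8 and Proposition
5.15]{KL17}.) For each $\hat\epsilon>0$ there is an $\overline R<\infty$ such
that if $x\in\M_t$ and $R(x)\ge\overline R$, then $(\M_t,R(x)g,x)$ is
$\hat\epsilon$-close in the pointed $C^{[1/\hat\epsilon]}$-topology to a time
slice of a $\kappa$-solution. We need this for a single universal value of
$\hat\epsilon$.

\item[(P5)] (Noncollapsing, \cite[Appendix A.4]{KL17}.) Let $\rho<\epsilon$.
Suppose that $B(x,\rho)$ has compact closure, that the worldlines through it
extend backward for time $\rho^2$, and that $|\Rm|\le\rho^{-2}$ on these
segments. Then $\vol B(x,\rho)\ge\kappa(T)\rho^3$.
\end{enumerate}

Results of \cite{KL17} are numbered as they are quoted in \cite{KL20}.

A \emph{$\kappa$-solution} is a connected nonflat ancient Ricci flow with
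complete time slices and nonnegative curvature operator, which has bounded
curvature on compact time intervals and is $\kappa$-noncollapsed at all scales
for some constant $\kappa>0$. It has $R>0$. We use three classical facts about
three-dimensional $\kappa$-solutions.

\begin{enumerate}
\item[(K1)] (Trace Harnack inequality, \cite{Ham93}, \cite[Appendix F]{KL08}.)
For every tangent vector $Y$,
\[
\partial_tR+2\langle\nabla R,Y\rangle+2\ric(Y,Y)\ge0.
\]

\item[(K2)] If $\ric$ has a null vector somewhere, then the time slice through
that point is covered by a round cylinder. This is Hamilton's strong maximum
principle \cite{Ham86}, together with the roundness of two-dimensional
$\kappa$-solutions \cite[11.3]{Per02}, \cite[Sections 40 and 43]{KL08}.

\item[(K3)] (Compactness, \cite[11.7]{Per02}, \cite[1.5]{Per03},
\cite[Sections 46 and 50]{KL08}.) There is a universal $\kappa_0>0$ such that
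every $\kappa$-solution is a $\kappa_0$-solution or a shrinking spherical space
form. The pointed $\kappa_0$-solutions with $R=1$ at a basepoint in the final
time slice form a compact set in the smooth pointed topology.
\end{enumerate}

\section{An inequality for $\kappa$-solutions}\label{sec3}

This section establishes the pointwise inequality, Corollary \ref{cor}, on which
Theorem \ref{t1} rests.

On any three-dimensional Ricci flow, put
\[
D=R^2-2|\ric|^2\qquad\text{and, where }R>0,\qquad Q=\Delta\log R+R.
\]
Dividing the equation $\partial_tR=\Delta R+2|\ric|^2$ by $R$ gives
\begin{equation}\label{Q}
Q=\bigl(\partial_t\log R-|\nabla\log R|^2\bigr)+\frac DR.
\end{equation}
Let $e_1,e_2,e_3$ be an orthonormal eigenbasis for $\ric$, and let $K_i$ be the
sectional curvature of $e_i^\perp$. Then
\begin{equation}\label{D}
R=2\sum_iK_i,\qquad \ric(e_i,e_i)=\frac R2-K_i,\qquad D=4\sum_{i<j}K_iK_j.
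\end{equation}

\begin{lemma}\label{kappa}
There is a universal $c\in(0,\frac12]$ such that $Q\ge2cR$ on every
three-dimensional $\kappa$-solution.
\end{lemma}

\begin{proof}
Since $K_i\ge0$, equation (\ref{D}) gives $D\ge0$ and $2\ric\le Rg$. Taking
$Y=-\nabla\log R$ in (K1), we get
\[
0\le\partial_tR-2R|\nabla\log R|^2+R|\nabla\log R|^2
=R\bigl(\partial_t\log R-|\nabla\log R|^2\bigr).
\]
Thus both terms on the right of (\ref{Q}) are nonnegative.

Suppose that $Q=0$ at some point. Then $D=0$ there, so two of the $K_i$ vanish
and the third equals $R/2$. Hence $\ric$ has a null vector. By (K2), $R$ is
constant on that time slice, so $Q=R>0$, a contradiction.

The scale-invariant function $Q/R$ is therefore positive on every
$\kappa$-solution, and it equals $1$ on spherical space forms. By (K3) it has a
universal positive lower bound.
\end{proof}

\begin{corollary}\label{cor}
There is an $R_0>\max(6,r(T)^{-2})$ such that
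\[
\Delta\log R+R\ge cR\qquad\text{on }\M_{\le T}\cap\{R\ge R_0\}.
\]
\end{corollary}

\begin{proof}
The ratio $Q/R$ is a scale-invariant continuous function of the $4$-jet of the
metric. By (K3), the $4$-jets of $\kappa$-solutions at points with $R=1$, taken in
normal coordinates, lie in a compact set. So Lemma \ref{kappa} and (P4), with
$\hat\epsilon$ a small universal constant, give the result.
\end{proof}

\section{Estimates on curvature and volume}\label{sec4}

We first justify integration by parts on $\M_{\le T}$, and then prove Theorems
\ref{t1} and \ref{t2}.

For a locally Lipschitz function $u$ and a locally Lipschitz spatial vector
field $X$ on $\M_{\le T}$, define almost everywhere
\[
E(u,X)=\Dt u-Ru-\dv X.
\]
If $u$ and $X$ have compact support and $0\le t_1\le t_2\le T$, then
\begin{equation}\label{stokes}
\int_{\M_{t_2}}u\,\dvol-\int_{\M_{t_1}}u\,\dvol
=\int_{\M_{[t_1,t_2]}}E(u,X)\,d\mu.
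\end{equation}
Indeed, a partition of unity reduces this to a product chart, where it follows
from $\partial_t\dvol=-R\dvol$ and the divergence theorem.

Our cutoff functions are
\[
w_L=\chi(R/L),\qquad\text{where }\chi(s)=\max(1-s,0)^3\text{ and }L\ge7.
\]
By (P1), $w_L$ has compact support in $\M_{\le T}$ and $0\le w_L\le8$. As
$L\to\infty$, $w_L\to1$ uniformly on compact sets. Note also that $R+7\ge1$.

\begin{lemma}\label{finite}
For all $t\in[0,T]$,
\[
\V(t)+\int_{\M_{\le t}}(R+7)\,d\mu\le e^{7t}\,\V(0).
\]
In particular, $\mu(\M_{\le T})\le e^{7T}\V(0)$ and $R$ is integrable on
$\M_{\le T}$.
\end{lemma}

\begin{proof}
The function $\chi$ is $C^2$, nonincreasing and convex, so
\[
(\Dt-\Delta)w_L=\frac2L\,\chi'(R/L)\,|\ric|^2
-\frac1{L^2}\,\chi''(R/L)\,|\nabla R|^2\le0.
\]
Hence $u=e^{-7\tf}w_L$ satisfies $E(u,\nabla u)\le-(R+7)u$. By (\ref{stokes}),
\[
e^{-7t}\left(\int_{\M_t}w_L\,\dvol+\int_{\M_{\le t}}(R+7)\,w_L\,d\mu\right)
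\le\int_{\M_0}w_L\,\dvol.
\]
Let $L\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{parts}
Let $u$ and $X$ be locally Lipschitz on $\M_{\le T}$, with $u$ and
$(R+7)^{-1/2}|X|$ bounded. Suppose that $E(u,X)\le h$ almost everywhere, where
$h$ is integrable. Then for $0\le t_1\le t_2\le T$,
\[
\int_{\M_{t_2}}u\,\dvol-\int_{\M_{t_1}}u\,\dvol\le\int_{\M_{[t_1,t_2]}}h\,d\mu.
\]
\end{lemma}

\begin{proof}
We have $E(w_Lu,w_LX)\le w_Lh+e_L$, where
\[
e_L=\frac1L\,\chi'(R/L)\bigl(u\,\Dt R-\langle X,\nabla R\rangle\bigr).
\]
There is a constant $\Lambda$ with
$|u\,\Dt R-\langle X,\nabla R\rangle|\le\Lambda(R+7)^2$. This follows from (P3)
on $\{R\ge R_0\}$, and from compactness on $\{R\le R_0\}$. Moreover
$|\chi'(R/L)|\le12$, and $R+7\le2L$ wherever $e_L\ne0$. Thus $e_L\to0$ pointwise
as $L\to\infty$, and $|e_L|\le24\Lambda(R+7)$. Apply (\ref{stokes}) to
$(w_Lu,w_LX)$ and let $L\to\infty$. By Lemma \ref{finite}, dominated convergence
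applies to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The plan is to apply Lemma \ref{parts} to a truncation $u$ of $R^p$, with
$X=u\nabla\log R$. For this choice of $X$ the gradient terms cancel, and the
truncation produces no error term.

Suppose that on some open set we have $R>0$, $u=aR^q$ and $X=u\nabla\log R$,
where $a$ and $q$ are constants. Using (\ref{Q}) in the first line,
\begin{align*}
\Dt u&=qu\left(Q+|\nabla\log R|^2-\frac DR\right),\\
Ru+\dv X&=u\left(Q+q|\nabla\log R|^2\right).
\end{align*}
Therefore
\begin{equation}\label{key}
E(u,X)=-u\left((1-q)\,Q+q\,\frac DR\right).
\end{equation}

Put $b=\frac12c(1-p)$ and $\delta=b/16$, and let $A=\max(R_0,C_\delta/\delta)$.
Where $R\ge A$, (P2) gives $K_i+\delta R\ge0$, so by (\ref{D}),
\[
0\le4\sum_{i<j}(K_i+\delta R)(K_j+\delta R)=D+(4\delta+12\delta^2)R^2\le D+bR^2.
\]
Together with Corollary \ref{cor}, this shows that
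\begin{equation}\label{sign}
(1-q)\,Q+q\,\frac DR\ge bR\qquad\text{whenever }R\ge A\text{ and }0\le q\le p.
\end{equation}

All but countably many level sets of $R$ in $\M_{\le T}$ are $\mu$-null. After
increasing $A$ by at most one, we may assume that $\{R=A\}$ is null. Let $B>A$ be
such that $\{R=B\}$ is null, and define
\[
u=\begin{cases}
R&\text{if }R\le A,\\
A^{1-p}R^p&\text{if }A\le R\le B,\\
A^{1-p}B^p&\text{if }R\ge B,
\end{cases}
\qquad
X=\begin{cases}
\nabla R&\text{if }R\le A,\\
u\nabla\log R&\text{if }R\ge A.
\end{cases}
\]
Both are locally Lipschitz. By (P1) and (P3), $u$ and $(R+7)^{-1/2}|X|$ are
bounded.

On $\{A<R<B\}$ and on $\{R>B\}$ we apply (\ref{key}) and (\ref{sign}), with $q=p$
and $q=0$ respectively, and obtain $E(u,X)\le-bRu$. On $\{R<A\}$ we have
$E(u,X)=2|\ric|^2-Ru$, where $Ru\ge0$ and, by (P2), $2|\ric|^2\le C_1=C_1(A)$.
Since $b\le1$, it follows that
\[
E(u,X)\le C_1-bRu\qquad\text{almost everywhere on }\M_{\le T}.
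\]
The right side is integrable by Lemma \ref{finite}, and $u=R\le6$ on $\M_0$. So
Lemma \ref{parts} gives, for every $t\in[0,T]$,
\begin{equation}\label{trunc}
\int_{\M_t}u\,\dvol+b\int_{\M_{\le t}}Ru\,d\mu\le\bigl(6+C_1e^{7T}\bigr)\V(0).
\end{equation}

Now let $B\to\infty$. The functions $u\ge-6$ and $Ru\ge0$ are nondecreasing in
$B$. By monotone convergence, (\ref{trunc}) holds for the limit $u_\infty$, which
equals $R$ where $R\le A$ and $A^{1-p}R^p$ elsewhere. Since
$|R|^p\le u_\infty+12$ and $|R|^{1+p}\le Ru_\infty+1$, Lemma \ref{finite} yields
\[
\int_{\M_t}|R|^p\,\dvol+b\int_{\M_{\le t}}|R|^{1+p}\,d\mu
\le\bigl(6+(C_1+13)e^{7T}\bigr)\V(0).
\]
This implies (\ref{main}), with $C$ depending only on $p$, $T$ and $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $0\le t_1<t_2\le T$ and put $\tau=t_2-t_1$. Lemma \ref{parts}, with $u=\pm1$,
$X=0$ and $h=\mp R$, gives
\[
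\V(t_2)-\V(t_1)=-\int_{\M_{[t_1,t_2]}}R\,d\mu.
\]
By (P1) and Lemma \ref{finite}, the right side is at most $6e^{7T}\V(0)\,\tau$.
This proves the first assertion.

Let $\alpha\in(0,1)$. Considering the cases $|R|\le1/\tau$ and $|R|\ge1/\tau$, we
see that
\[
|R|\le\tau^{\alpha-1}|R|^\alpha+\tau^\alpha|R|^{1+\alpha}.
\]
Integrating over $\M_{[t_1,t_2]}$ and using (\ref{main}) with $p=\alpha$, we get
\[
|\V(t_2)-\V(t_1)|\le C(\alpha,T)\,\V(0)\,\tau^\alpha.\qedhere
\]
\end{proof}

\section{The set of singular times}\label{sec5}

As in \cite[Section 6]{KL20}, Theorem \ref{t3} is proved by a packing argument.
The spacetime bound in (\ref{main}) lets us pack intervals of time rather than
regions of spacetime.

We need two standard lemmas, and include their proofs. Both use the following
restatement of (P3). On $\M_{\le T}$, the function $f=\max(R,R_0)^{-1}$ is
$\eta$-Lipschitz along worldlines, and $\sqrt f$ is $\frac\eta2$-Lipschitz along
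paths in time slices.

\begin{lemma}\label{forward}
Let $A\ge R_0$ and $0\le s<t\le T$, with $t-s<\frac1{\eta A}$. If $R\le A$ on
$\M_s$, then $\M_{[s,t]}$ is compact.
\end{lemma}

\begin{proof}
Along a worldline starting on $\M_s$ we have $f\ge A^{-1}-\eta(t-s)>0$, as long
as it exists and the time is at most $t$. Since $R$ is proper, $\M_s$ is compact
and these worldlines all reach time $t$. The flow of $\Dt$ therefore embeds
$\M_s\times[s,t]$ as a compact open subset of $\M_{[s,t]}$.

Its complement is open, closed and disjoint from $\M_s$. If the complement were
nonempty, then by (P1) the function $R+\tf$ would attain a minimum on it. At a
minimum point $\Delta R\ge0$ and $\Dt R\le-1$, which contradicts
$\Dt R=\Delta R+2|\ric|^2$.
\end{proof}

\begin{lemma}\label{mass}
There is a $v=v(\epsilon,\kappa(T))>0$ such that if $s\le T$, $x\in\M_s$ and
$R(x)\ge4R_0$, then for all $p\in(0,1)$,
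\[
\int_{\M_s}|R|^{1+p}\,\dvol\ge v\,R(x)^{p-\frac12}.
\]
\end{lemma}

\begin{proof}
Put $\rho=aR(x)^{-1/2}$, where $0<a<\epsilon$ and $2C_*a^2\le1$. If $a$ is small
in terms of $\eta$, then the Lipschitz bounds give
$\frac12R(x)\le R\le2R(x)$ on $B(x,\rho)$, and also on the backward worldlines
from this ball for time $\rho^2$, as long as they exist. These worldlines cannot
reach $\M_0$ within that time, since $R\le6$ there. By properness, the ball has
compact closure and the worldlines exist for the whole time $\rho^2$. On them
$|\Rm|\le2C_*R(x)\le\rho^{-2}$, by (P2). Hence (P5) gives
$\vol B(x,\rho)\ge\kappa(T)\rho^3$, and the lemma holds with
$v=\frac14\kappa(T)a^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $S=\{t\in[0,T]:\M_t\text{ is noncompact}\}$. Fix $p\in(\frac12,1)$, and let
$\tau>0$ be so small that $A=\frac1{\eta\tau}\ge4R_0$. Suppose that
$t_1<\dots<t_N$ lie in $S$ and satisfy $t_{i+1}-t_i\ge\tau$. The intervals
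$(t_i-\tau,t_i)$ with $i\ge2$ are disjoint and contained in $[0,T]$. If $s$ lies
in one of them, then by Lemma \ref{forward} the slice $\M_s$ contains a point with
$R>A$. Lemma \ref{mass} and Theorem \ref{t1} now give
\[
(N-1)\,\tau\,v\,(\eta\tau)^{\frac12-p}
\le\int_{\M_{\le T}}|R|^{1+p}\,d\mu\le C(p,T)\,\V(0).
\]
Thus $N\le1+C'\tau^{-(\frac32-p)}$, with $C'$ independent of $\tau$. Taking
$\{t_i\}$ maximal, we cover $S$ by $N$ intervals of length $2\tau$. So the upper
Minkowski dimension of $S$ is at most $\frac32-p$. Letting $p\to1$ completes the
proof.
\end{proof}

\end{document}
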